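\documentclass[aps,prd,a4paper,tightenlines,amsmath,amssymb,12pt]{revtex4}

\begin{document}

\title{Hollow regular black holes from matter obeying the dominant energy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Regular black holes with a Minkowski core violate the null energy condition whenever $g_{tt}g_{rr}=-1$. We show that the obstruction disappears without this ansatz. We construct smooth thick shells that are exactly flat in a central cavity, are exactly Schwarzschild beyond a finite radius, and obey the dominant energy condition everywhere. Their horizons can have any radii outside the cavity and any multiplicities of even sum. For every large mass there is such a shell with density below a fixed limit $3/(8\pi\ell^2)$ and with an inner horizon of zero surface gravity. Each of these shells is the final stage of a smooth collapse that obeys the same energy condition and has an extension in which all causal geodesics are complete. We also determine the optimal upper bound on the Hawking temperature, as a function of the horizon radius, for all static spherical regular black holes that obey the dominant energy condition and the density limit. Its maximum is $1/(16\pi\ell)$.
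\end{abstract}

\maketitle

\section{Introduction}

Self-gravitating shells are among the simplest models of collapsing matter, and they are usually treated as surfaces of zero width \cite{Israel}. Nicolini, Orlandi and Spallucci \cite{NOS}, building on the Gaussian source of \cite{NSS}, gave the shell a width set by a minimal length $\sqrt\theta$. Their densities $\rho_k\propto r^{2k}\exp(-r^2/4\theta)$, with $k\ge1$ and radial pressure $p_r=-\rho$, produce regular geometries that approach Minkowski space at the centre and Schwarzschild space far away. Horizons exist above an extremal mass, and the Hawking temperature has a maximum. Other black holes with such a \textit{Minkowski core} have been found since \cite{SV,Feng}. The model of \cite{Feng} keeps the curvature under control at large mass and has an inner horizon of zero surface gravity, a feature proposed in \cite{CR} as a remedy for mass inflation.

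The usual ansatz $g_{tt}g_{rr}=-1$ has a price. Within it the null energy condition forbids the density to grow outwards \cite{EH}, so a Minkowski core violates all the standard energy conditions \cite{Maeda,Tello,PL}. Panassiti and Liberati \cite{PL} classified these violations and left open whether their results extend to $g_{tt}g_{rr}\ne-1$. De Sitter cores fare better. For them the dominant energy condition (DEC) can hold everywhere \cite{Maeda}, also with a triple inner horizon \cite{Ezzaki} or during accretion \cite{BOV}. In those solutions matter fills all of space, and the collapse of \cite{BOV} is in general only $C^2$ at the centre, with geodesic completeness left open. Formation scenarios are also known in modified gravity \cite{Borissova}.

In this paper we show that in Einstein's theory an empty core is compatible with the DEC, and hence with the weak and null conditions. Only the strong condition fails, as it must in a regular black hole \cite{Zaslavskii}. As in \cite{NOS,BOV}, the source is an effective anisotropic medium, and we do not derive it from a matter Lagrangian.

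The plan is the following. In section \ref{shells} we reduce the construction to one differential inequality and solve it by enclosing the matter between two smooth walls. We obtain static shells with a flat cavity, a Schwarzschild exterior and arbitrarily prescribed horizons. We also obtain heavy shells with a triple inner horizon whose curvature is bounded independently of the mass. In section \ref{collapse} we form each of these shells from ingoing radiation, keeping the DEC at every point, and prove causal geodesic completeness. In section \ref{thermo} we replace the model-dependent maximum temperatures of \cite{NOS} by a sharp bound for all static spherical regular black holes with the DEC and a limiting density. The same analysis shows that the heavy shells are optimal in two respects: in the rate at which their horizon temperature approaches the Schwarzschild value, and in how little their matter protrudes beyond the horizon. Section \ref{concl} contains the conclusions.

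\section{Hollow shells}
\label{shells}

We set $G=c=\hbar=k_B=1$. Smooth means $C^\infty$, and a dot denotes $r\,\partial_r$. We write the spherically symmetric line element as
\begin{equation}
ds^2=-N^2f\,dv^2+2N\,dv\,dr+r^2d\Omega^2,\qquad f=1-u,\qquad u=\frac{2m}{r},
\label{metric}
\end{equation}
where $m$ and $N>0$ depend on $(v,r)$, and $N\to1$ as $r\to\infty$. It is convenient to use the dimensionless quantities
\begin{equation}
e=2\,\partial_rm=u+\dot u,\qquad n=\dot N/N,\qquad h=2nf,\qquad \tau=e-h .
\label{defs}
\end{equation}
The Einstein tensor has the standard components $G^v{}_v=-e/r^2$, $G^r{}_v=2\,\partial_vm/r^2$, $G_{rr}=2n/r^2$ and
\begin{equation}
G^\vartheta{}_\vartheta=\frac{\partial_r(Nf)}{rN}+\frac1N\,\partial_r\!\left[\frac{\partial_r(N^2f)}{2N}\right]+\frac{\partial_v\partial_r\ln N}{N}.
\end{equation}
Since $r\,\partial_r(N^2f)=N^2(u-\tau)$, the Einstein equations can be collected into
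\begin{eqnarray}
8\pi r^2\,T&=&-\tau\,g_2+2n\,\omega\otimes\omega+2N(\partial_vm)\,dv\otimes dv+P\,r^2d\Omega^2,
\label{T}\\
2P&=&n(u-\tau)-\dot\tau+\frac{2r}{N}\,\partial_vn .
\label{P}
\end{eqnarray}
Here $g_2$ is the $(v,r)$ part of the metric, and $\omega=dr-Nf\,dv$ has squared norm $-f$. When the metric does not depend on $v$ we call it static. The density and principal pressures are then
\begin{equation}
8\pi r^2(\rho,\,p_r,\,p_\perp)=
\begin{cases}(e,\,-\tau,\,P), & f>0,\\ (\tau,\,-e,\,P), & f<0,\end{cases}
\label{principal}
\end{equation}
and $8\pi r^2\rho=e=\tau$ where $f=0$. The ansatz $g_{tt}g_{rr}=-1$ is the case $n=0$. It gives $\rho+p_\perp=-\dot\rho/2$, which is the obstruction recalled above.

Equation (\ref{T}) provides a test that applies with or without time dependence. The DEC holds if
\begin{equation}
\tau\ge0,\qquad n\ge0,\qquad \partial_vm\ge0,\qquad f>0\ \text{ where }n\neq0,\qquad |P|\le\tau+h .
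\label{test}
\end{equation}
To see this, split $P=P_1+P_2$ with $|P_1|\le\tau$ and $|P_2|\le h$. Then (\ref{T}) is the sum of a tensor with principal values $(\tau,-\tau,P_1)$, a tensor with principal values $(h,0,P_2)$, and null dust of nonnegative density. Each term obeys the DEC, and so does the sum.

We now take $\tau(r)$ and $h(r)$ as the free data. By a \textit{shell} we mean a pair of smooth nonnegative functions, supported in an interval $[a,R]$ with $0<a<R<\infty$, with the following two properties. First, the function $u=r^{-1}\int_0^r(\tau+h)\,dr$ is less than $1$ on the support of $h$. Second, for some constant $\eta\in(0,1]$,
\begin{equation}
|\dot\tau|+\frac{h\,|u-\tau|}{2(1-u)}\le2\tau+(2-\eta)\,h .
\label{key}
\end{equation}
Quotients proportional to $h$ are understood to vanish off its support. A shell defines a smooth static metric through
\begin{equation}
m(r)=\frac12\int_0^r(\tau+h)\,dr,\qquad
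N(r)=\exp\left[-\int_r^\infty\frac{h}{2(1-u)}\,\frac{dr}{r}\right].
\label{solution}
\end{equation}
This metric is flat for $r\le a$, and it is the Schwarzschild metric of mass $M=m(R)$ for $r\ge R$. The zeros of $f$ are regular Killing horizons. By (\ref{P}) and (\ref{key}) the test (\ref{test}) is satisfied, so the DEC holds everywhere. The margin $\eta$ will be used in section \ref{collapse}.

We solve (\ref{key}) by joining pieces of three kinds.

In the \textit{bulk} we take
\begin{equation}
h=0,\qquad \tau=\sigma>0,\qquad |\dot\sigma|\le2\sigma .
\label{bulk}
\end{equation}
This is the familiar medium with $p_r=-\rho$, and (\ref{key}) is immediate. In the bulk $\partial_r(rf)=1-\sigma$.

In a \textit{weightless wall} we choose any nondecreasing $u$ with values in $[0,1)$ and put $\tau=u$, $h=\dot u$, in agreement with (\ref{defs}). The left side of (\ref{key}) equals $h$, so the inequality holds with $\eta=1$. Explicitly,
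\begin{equation}
8\pi r^2(\rho,\,p_r,\,p_\perp)=(u+\dot u,\,-u,\,-\dot u/2),\qquad N^2f=\text{const}.
\label{weightless}
\end{equation}
Static observers in this wall are in free fall. The density can rise from zero as steeply as we like, because the radial tension follows the enclosed mass and not the local density.

In a \textit{cutoff wall} we take a function $\sigma$ as in (\ref{bulk}), a smooth monotone step $\chi$ between $0$ and $1$, and a constant $B>0$, and we put
\begin{equation}
\tau=\sigma\chi,\qquad h=B\sigma|\dot\chi| .
\label{cutoff}
\end{equation}
Then $|\dot\tau|\le2\tau+h/B$. Hence (\ref{key}) holds for some $\eta$ provided that, on the closed interval occupied by the wall,
\begin{equation}
u<1,\qquad \frac{|u-\tau|}{2(1-u)}+\frac1B<2 .
\label{cutcond}
\end{equation}
In particular $B=1$ is allowed wherever $u$ and $\tau$ are small.

Let us first prescribe the horizons. Fix $a>0$ and finitely many radii larger than $a$, with multiplicities of even sum. Choose $b>a$ and $c>b$ so that these radii lie in $(b,c)$. As the sum is even, there is a smooth function $F$ on $[b,c]$ that equals $1$ near both ends and has exactly the prescribed zeros. For small $\varepsilon>0$ we assemble the shell in three steps.

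On $[a,b]$ we place a weightless wall in which $u$ rises smoothly from $0$ to $1-\varepsilon$, with $u>0$ for $r>a$ and $u$ constant near $b$. On $[b,c]$ we set
\begin{equation}
f=\varepsilon F,\qquad h=0,\qquad \tau=1-\varepsilon\,\partial_r(rF).
\label{anyF}
\end{equation}
This is a small perturbation of a cloud of radial strings \cite{Letelier}. It agrees with the wall near $b$. It satisfies (\ref{bulk}) for small $\varepsilon$, since $\tau=1+O(\varepsilon)$ and $\dot\tau=O(\varepsilon)$. Beyond $c$ we continue $\tau$ as a bulk function $\sigma$ whose logarithmic slope $\dot\sigma/\sigma$ lies in $[-2,0]$ and eventually equals $-2$. There $\partial_r(rf)\ge\varepsilon$, so no further horizon appears. Since $u$ and $\sigma$ tend to zero, a distant cutoff wall with $B=1$ and $|\dot\chi|\le1$ ends the shell.

The weightless wall may also start at the centre. For instance, $u$ may coincide near $r=0$ with the function $2m/r$ of \cite{NOS}, which is increasing there and analytic in $r^2$. The density near the centre is then exactly $\rho_k$, and the DEC still holds everywhere. Thus analytic Minkowski cores, which are the main case of \cite{PL}, are not obstructed either.

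The shells (\ref{anyF}) have surface gravities of order $\varepsilon$. We next construct heavy shells that resemble Schwarzschild black holes and respect a limiting density \cite{Markov},
\begin{equation}
\rho\le\frac{3}{8\pi\ell^2}.
\label{limit}
\end{equation}
The length $\ell$ plays the role of the minimal length. We work in arbitrary units and fix the scale at the end.

Start from the shell above with $a=1$, a triple zero at $r=2$ and a simple zero at $r=3$. Just outside the triple zero $\tau=1-\partial_r(rf)$ is larger than $1$ and increasing. Keep the shell up to such a point. Continue $\tau$ from there as a smooth function $\sigma_0$ whose logarithmic slope lies in $[0,2]$ and equals $2$ for $r\ge3$. Fix a smooth function $\Phi(y)>0$ that equals $1$ for $y\le1$, and whose logarithmic slope is nonincreasing and equals $-4$ for $y\ge2$. For a parameter $r_c\ge3$ put
\begin{equation}
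\sigma(r)=\sigma_0(r)\,\Phi(r/r_c).
\end{equation}
This function satisfies (\ref{bulk}). Since $\sigma_0\propto r^2$ for $r\ge3$, integration gives, for $r\ge2r_c$,
\begin{equation}
\sigma=\frac{q}{r^2},\qquad f=1-\frac{2\mu}{r}+\frac{q}{r^2},\qquad q=c_1r_c^4,\qquad \mu=c_2r_c^3+c_3,
\label{tail}
\end{equation}
where $c_1>0$, $c_2>0$ and $c_3$ do not depend on $r_c$.

On $(2,3]$ we have $\sigma>1$, and for $r\ge3$ the function $\ln\sigma$ is concave in $\ln r$. Therefore $\sigma$ crosses the value $1$ exactly once in $r>2$. The product $rf$ first decreases from zero and then increases without bound, so there is exactly one more horizon, and it is simple. For large $r_c$ it lies at $r_+=\mu+\sqrt{\mu^2-q}$, and $\delta\equiv q/\mu^2$ is of order $\mu^{-2/3}$.

Now fix any $\xi>5/2$. Choose $5/2<\xi_1<\xi_2<\xi$, and then $B$ so large that $1/(\xi_1-2)+1/B<2$. Place a cutoff wall on $[\xi_1\mu,\xi_2\mu]$, with $\chi$ a fixed function of $r/\mu$. In this wall $\tau$ and $h$ are $O(\delta)$ and $u\le2/\xi_1+O(\delta)$. Thus
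\begin{equation}
\frac{|u-\tau|}{2(1-u)}\le\frac1{\xi_1-2}+O(\delta),
\end{equation}
and (\ref{cutcond}) holds for large $r_c$. Moreover $M=\mu\,[1+O(\delta)]$ and $N(r_+)=1+O(\delta)$. The mass is a continuous and unbounded function of $r_c$, so it takes every sufficiently large value.

The ratio $e/r^2=8\pi\rho$ is bounded uniformly in $r_c$. Indeed the region $r\le3$ does not depend on $r_c$, the ratio $\sigma/r^2$ is nonincreasing for $r\ge3$, and $e=O(\delta)$ in the outer wall. One rescaling of lengths, the same for all $r_c$, then gives (\ref{limit}), and hence $u\le r^2/\ell^2$. The Riemann tensor is determined by (\ref{T}) and by the Weyl scalar
\begin{equation}
\Psi_2=\frac{e+\tau+P-3u}{6r^2}.
\label{weyl}
\end{equation}
As $0\le\tau\le e$ and $|P|\le e$, each of its polynomial invariants is bounded independently of $M$.

To summarize, there are smooth solutions of the Einstein equations that are flat for $r\le a$, are Schwarzschild for $r\ge R$, and obey the DEC everywhere. They include two families.
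\begin{itemize}
\item \textit{Prescribed horizons.} For any $a>0$ and any finite set of radii larger than $a$, with multiplicities of even sum, there is a shell with cavity radius $a$ and exactly these horizons. The parity condition is necessary, since $f>0$ at the centre and at infinity.
\item \textit{Heavy shells.} For any $\ell>0$, any $\xi>5/2$ and every sufficiently large $M$ there is a shell of mass $M$ that obeys (\ref{limit}) and has $R\le\xi M$. It has a triple inner horizon $r_-$, a simple event horizon $r_+$, and no other. The ratios $a/\ell$ and $r_-/\ell$ and the bounds on the curvature invariants do not depend on $M$. The event horizon and its temperature $T_H=(N\partial_rf)(r_+)/4\pi$ satisfy
\begin{equation}
\frac{r_+}{2M}=1+O\!\left((\ell/M)^{2/3}\right),\qquad 4\pi r_+T_H=1+O\!\left((\ell/M)^{2/3}\right).
\label{heavy}
\end{equation}
\end{itemize}

\section{Collapse}
\label{collapse}

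We now show that every shell is the end point of a collapse. Denote its static functions by $\tau_1,h_1,u_1,m_1,N_1$. As in \cite{BOV}, we multiply the mass profile by a growing function $\lambda(v)\in(0,1]$. Here the walls must also absorb the momentum of the infalling radiation, and this limits the rate of growth. We put
\begin{equation}
m=\lambda(v)\,m_1(r),\qquad
N=\exp\left[-\int_r^\infty\frac{\lambda h_1}{2(1-\lambda u_1)}\,\frac{dr}{r}\right].
\label{dyn}
\end{equation}
Then $u=\lambda u_1$, $\tau=\lambda\tau_1$, $h=\lambda h_1$ and $N_1\le N\le1$. Define
\begin{equation}
\gamma=\eta\,\min_{\mathrm{supp}\,h_1}\frac{N_1(1-u_1)^2}{r}>0 .
\label{gamma}
\end{equation}
Choose a smooth $\lambda$ with $0\le\partial_v\lambda\le\gamma\lambda$, proportional to $\exp(\gamma v)$ at early times and equal to $1$ on a neighbourhood of $v\ge0$.

Equation (\ref{P}) becomes
\begin{equation}
2P=\lambda\left[\frac{\lambda h_1(u_1-\tau_1)}{2(1-\lambda u_1)}-\dot\tau_1\right]+\frac{r\,h_1\,\partial_v\lambda}{N(1-\lambda u_1)^2}.
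\end{equation}
On the support of $h_1$ we have $\lambda/(1-\lambda u_1)\le1/(1-u_1)$. By (\ref{key}), the first term is at most $2\tau+(2-\eta)h$ in absolute value. By (\ref{gamma}), the second lies between $0$ and $\eta h$. Hence $|P|\le\tau+h$. The other conditions in (\ref{test}) hold by construction, so the DEC is satisfied throughout the collapse.

For $r\ge R$ the metric is Vaidya's, with mass $\lambda(v)M$. The whole mass thus arrives as radiation from past null infinity. For $r\le a$ the function $N$ depends on $v$ only, and $t=\int N\,dv-r$ is a Minkowski time. The cavity therefore stays flat, and the spacetime is smooth on $\mathbb R^4$. As $v\to-\infty$ the functions $u$ and $N-1$ tend to zero exponentially, with all derivatives.

The three regimes found in \cite{NOS} are traversed in succession. With $M_e=M/\max u_1$, there are no marginal spheres while $\lambda M<M_e$. Degenerate ones appear at $\lambda M=M_e$, and trapped spheres exist once $\lambda M>M_e$.

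The radiation contributes to the polynomial invariants of the Riemann tensor only through the product $G^r{}_vG^v{}_r=4n\,\partial_vm/(Nr^4)$, which vanishes outside the walls. In the walls $\partial_vm\le\gamma r/2\le N_1(1-u_1)^2/2$ and $n\le h_1/[2(1-u_1)]$, so the product is at most $h_1/r^4$. For the heavy shells this is at most $3/(\ell a)^2$. Their curvature invariants are thus bounded independently of $M$ at all times.

When trapped spheres form, Penrose's theorem \cite{Penrose} implies that no complete extension obeying the DEC can have a noncompact Cauchy surface. We obtain a complete extension by continuing the static part through its horizons. With $dx=N_1\,dr$ and $A=N_1^2(1-u_1)$, the static two-metric is $-A\,dv^2+2\,dv\,dx$. We use its standard simply connected extension \cite{Walker,KS}. This is covered by ingoing and outgoing Eddington--Finkelstein charts, together with a Kruskal chart around each bifurcation point of a simple zero of $A$.

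Let a prime denote differentiation with respect to an affine parameter $s$. A causal geodesic of the static metric, with energy $E$, angular momentum $L$ and squared norm $-\nu\le0$, obeys
\begin{equation}
x'^2=E^2-W,\qquad x''=-\tfrac12\,\partial_xW,\qquad W=A\left(\nu+L^2/r^2\right).
\end{equation}
In the cavity it is a straight line. Outside the cavity $W$ is smooth and bounded, so $x(s)$ exists for all $s$. It remains to examine the horizons. If $E\ne0$, then $x'=\pm E$ at a horizon, and the geodesic crosses it in one of the two Eddington--Finkelstein charts. If $E=0$ and $W\not\equiv0$, the geodesic meets a simple horizon at a bifurcation sphere, and it needs infinite affine parameter to reach a multiple one. The remaining geodesics generate the horizons. Those of a simple horizon are complete in the Kruskal chart, and along a multiple horizon the Killing parameter is affine. The static extension is therefore causally geodesically complete.

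The null ray $v=0$, $0<r<\infty$, is a closed embedded line in the simply connected two-dimensional extension, so it divides that surface into two parts. We keep the future part and attach to it the region $v\le0$ of (\ref{dyn}). The result is smooth and obeys the DEC. A causal curve passes from one part to the other at most once. We therefore only have to show that a geodesic segment of finite affine length in $v<0$ can be prolonged at both ends.

Orient the segment to the future, so that $v'\ge0$ and $r'\le v'/2$. With $E=N^2fv'-Nr'$, the geodesic equations give
\begin{eqnarray}
v''&=&-\Gamma\,v'^2+\frac{L^2}{Nr^3},\qquad \Gamma=\partial_v\ln N+\frac{N(u-\tau)}{2r},
\label{geov}\\
E'&=&v'\left(E\,\partial_v\ln N+\tfrac12N^2v'\,\partial_vf\right).
\label{geoE}
\end{eqnarray}
By (\ref{dyn}) there is a constant $C$ with $|\Gamma|\le C\lambda(v)$. Hence $v'\exp\big(C\int_{-\infty}^v\lambda\,dv\big)$ is nondecreasing in $s$. This remains true when a radial geodesic crosses the centre, where $v'$ jumps upwards. The integral converges, so $v'$ is bounded towards the past, and $v$ stays in a bounded range on the segment.

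Each passage from $r=a/2$ to $r=a$ increases $v$ by at least $a$. Near either end the segment therefore remains in $r<a$ or remains in $r>a/2$. In the first case it is a straight line and can be prolonged. In the second case (\ref{geov}) bounds the derivative of $\ln(1+v')$ in absolute value by a constant times $1+v'$, which is integrable. Thus $v'$ is bounded. The linear equation (\ref{geoE}) then bounds $E$, and hence $r'$. Position and velocity stay in a compact set, so the geodesic can be prolonged.

We have proved that \textit{every shell of section \ref{shells} is reached, at finite advanced time, by a smooth collapse that tends to Minkowski space in the past, keeps the cavity flat and obeys the DEC. This spacetime has a smooth extension that obeys the DEC and in which all causal geodesics are complete.}

\section{Thermodynamics}
\label{thermo}

We now leave our particular solutions. Consider \textit{any} smooth, static, asymptotically flat metric (\ref{metric}) that has a regular centre and a horizon and obeys the DEC and the density limit (\ref{limit}). The core may be of any type. The use of $r$ as a coordinate is no restriction. The null energy condition makes $r$ concave in the affine parameter of radial light rays, and a concave function that grows without bound has positive slope.

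Let $r_+$ be the largest zero of $f$. By (\ref{defs}) the Hawking temperature is
\begin{equation}
T_H=N(r_+)\,\frac{1-\tau_+}{4\pi r_+},\qquad \tau_+\equiv\tau(r_+)=8\pi r_+^2\rho(r_+)\le1 .
\label{TH}
\end{equation}
The DEC gives $G_{rr}\ge0$, so $n\ge0$ and $N(r_+)\le1$. Together with $\tau_+\ge0$, this is the known bound $T_H\le1/(4\pi r_+)$ \cite{Visser,Hayward}. We improve it by finding the optimal lower bound on $\tau_+$.

By (\ref{principal}) and the DEC, $e\le8\pi r^2\rho$ on both sides of every horizon. Integrating (\ref{limit}) gives
\begin{equation}
u\le r^2/\ell^2 ,
\label{mean}
\end{equation}
so no horizon has radius less than $\ell$. If $\tau_+=1$, the bounds below are trivial. Otherwise $f<0$ on a maximal interval $(r_-,r_+)$, with $r_-\ge\ell$. On this interval the DEC gives $w\equiv2(\tau-P)\ge0$. Equations (\ref{defs}) and (\ref{P}) read
\begin{equation}
\dot u=\tau-u+2n(1-u),\qquad \dot\tau=n(u-\tau)-2\tau+w .
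\label{system}
\end{equation}

At each radius we compare the geometry with the Reissner--Nordstr\"om metric that has the same $u$ and $\tau$. Twice its mass is $S=r(u+\tau)$, and its squared charge is $\Pi=r^2\tau$. From (\ref{system}),
\begin{equation}
\dot S=n(2r-S)+rw,\qquad \dot\Pi=n(rS-2\Pi)+r^2w .
\label{SPi}
\end{equation}
The polynomial $z^2-Sz+\Pi$ takes the negative value $r^2f$ at $z=r$. It therefore has real roots $z_-<r<z_+$. Differentiating $z_-^2-Sz_-+\Pi=0$ and using (\ref{SPi}), we find
\begin{equation}
\dot z_-=(r-z_-)\left(n+\frac{rw}{z_+-z_-}\right)\ge0 .
\label{zminus}
\end{equation}
At a horizon the two roots are $r$ and $\tau r$, and $\dot f=1-\tau$. Thus $\tau\ge1$ and $z_-=r_-$ at $r_-$, while $z_-=\tau_+r_+$ at $r_+$. It follows that $z_-\ge\ell$ and $\Pi>0$ on the whole interval, and that
\begin{equation}
\tau_+\ge\frac{r_-}{r_+}\ge\frac{\ell}{r_+}.
\label{first}
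\end{equation}

The first inequality in (\ref{first}) does not involve $\ell$, and both of its sides are determined by $m(r)$ alone. For the mass functions of \cite{NOS}, $\tau_+$ is exponentially small in $M^2/\theta$, whereas $r_-/r_+$ decreases only as a power of $M$. At large mass, therefore, no choice of $N$ makes those mass functions compatible with the DEC.

For large black holes there is a stronger bound. Consider
\begin{equation}
K=\frac{27\,S^4}{256\,\Pi^3},
\end{equation}
which is the largest value of $2m/r^3$ in the comparison metric. By (\ref{SPi}),
\begin{equation}
\frac{\dot K}{K}=n\left[2-r\left(\frac{3S}{\Pi}-\frac8S\right)\right]+w\,\frac{\tau-3u}{\tau(u+\tau)} .
\label{Kdot}
\end{equation}
Since $S^2\ge4\Pi$, the expression in round brackets is positive. The square bracket can then only increase if $r$ is replaced by $z_-$, which turns it into
\begin{equation}
-\frac{(z_+-z_-)(z_+-3z_-)}{z_+\,(z_++z_-)} .
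\end{equation}
Hence $K$ is nonincreasing wherever
\begin{equation}
\tau<3u\qquad\text{and}\qquad z_+>3z_- .
\label{region}
\end{equation}

Suppose that $\tau_+<1/3$. Then both inequalities (\ref{region}) hold at $r_+$. At $r_-$ they would read $\tau<3$ and $\tau>3$, so they cannot both hold there. Let $\bar r\in[r_-,r_+)$ be the largest radius at which one of them becomes an equality. If $\tau=3u$ at $\bar r$, then $K=u/r^2$ there. If $z_+=3z_-$, then $K=1/z_-^2$. In both cases $K(\bar r)\le1/\ell^2$, by (\ref{mean}) or by $z_-\ge\ell$. Therefore $K(r_+)\le1/\ell^2$, that is,
\begin{equation}
\frac{256\,\tau_+^3}{27\,(1+\tau_+)^4}\ge\frac{\ell^2}{r_+^2}.
\label{second}
\end{equation}
The left side increases from $0$ to $1/9$ as $\tau_+$ goes from $0$ to $1/3$. We can thus combine (\ref{first}) and (\ref{second}) into $\tau_+\ge\tau_*(r_+)$, where $\tau_*$ is defined by
\begin{equation}
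\begin{aligned}
&\tau_*=\ell/r_+ &&\text{for }\ \ell\le r_+\le3\ell,\\
&\frac{256\,\tau_*^3}{27\,(1+\tau_*)^4}=\frac{\ell^2}{r_+^2},\quad 0<\tau_*\le\tfrac13\quad &&\text{for }\ r_+\ge3\ell .
\end{aligned}
\label{taustar}
\end{equation}

We next show that both branches are optimal, even among solutions with a flat cavity and a Schwarzschild exterior. For the second branch take $r_c>\ell$ and the bulk profile
\begin{equation}
\sigma_*=\frac{3}{\ell^2}\,\min\left(r^2,\ r_c^4/r^2\right).
\end{equation}
It describes a de Sitter core joined to a Reissner--Nordstr\"om exterior, a geometry known from charged models \cite{LZ}. For $r\ge r_c$ we have $S=4r_c^3/\ell^2$ and $\Pi=3r_c^4/\ell^2$. Thus $K=1/\ell^2$, and $S^2/\Pi>16/3$ means that $z_+>3z_-$. Consequently $\tau_+=\tau_*$. The radius $r_+=z_+$ covers $(3\ell,\infty)$ as $r_c$ varies.

To turn this profile into a shell, smooth the concave function $\ln\sigma_*$ of $\ln r$ with a nonnegative symmetric kernel of width $\varepsilon$, and subtract $\ln(1+\varepsilon)$. The resulting $\sigma$ satisfies (\ref{bulk}) and $\sigma\le\sigma_*/(1+\varepsilon)$. Add two cutoff walls with $B=1$ and $|\dot\chi|\le\varepsilon$, one in $r<\varepsilon\ell$ and one in $r>\ell/\varepsilon$. Then $e\le\sigma_*$, so (\ref{limit}) holds. Both $u$ and $\tau$ are small in the walls, so (\ref{cutcond}) holds too. As $\varepsilon\to0$, the mass function converges uniformly, $e$ converges locally uniformly, and $N(r_+)\to1$. Hence $r_+$ and $T_H$ tend to their values for $\sigma_*$.

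For the first branch take the shell just constructed, with $r_c=2\ell$, and keep it only up to its inner horizon $r_-$. Near $r_-$ it has $n=0$ and $P=-\tau$. As $\varepsilon\to0$ we have $r_-\to\ell$ and $D_0\equiv\tau(r_-)-1\to2$. Fix $I>0$. On a short interval $0\le y\le\Delta$ of $y=\ln(r/r_-)$ prescribe $P=\alpha\tau$, where $\alpha$ is a smooth step from $-1$ to $1$. Prescribe also a smooth function $n$, supported inside this interval, with
\begin{equation}
0\le n\le\frac1{6y},\qquad \int_0^\Delta n\,dy=I .
\end{equation}
Such an $n$ exists for every $\Delta$, because $\int dy/y$ diverges at zero. In terms of $\phi=u-1$ and $D=\tau-u$, the system (\ref{system}) becomes the linear system
\begin{equation}
\dot\phi=D-2n\phi,\qquad \dot D=-nD+2n\phi-D-2\alpha(1+\phi+D),
\end{equation}
with $\phi=0$ and $D=D_0$ at $y=0$.

The integrals of the absolute values of the coefficients stay bounded as $\Delta\to0$. By Gronwall's inequality so do $\phi$ and $D$. The first equation then gives $\phi=O(\Delta)$, and the second gives $D=D_0\exp(-\int_0^yn\,dy)+O(\Delta)$. For small $\Delta$ we thus have $0<D<3$, and by the first equation $0<\phi\le3y$ for $y>0$. The interval is trapped, with $0\le2n\phi\le1<\tau$. Therefore $0\le e=\tau-2n\phi\le\tau$ and $|P|\le\tau$, which is the DEC by (\ref{principal}). Also $\dot\tau=-nD-2\alpha\tau\le2\tau$, so the density does not increase and (\ref{limit}) persists.

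Beyond $y=\Delta$ we continue with $n=0$ and $\alpha=1$. This is a Reissner--Nordstr\"om metric, and we end it with a distant cutoff wall. Let the wall recede, then let $\Delta\to0$, and then $\varepsilon\to0$. The roots $z_\mp$ tend to $\ell$ and $[1+2\exp(-I)]\,\ell$. Thus $r_+$ approaches any chosen value in $(\ell,3\ell)$, while $\tau_+=z_-/z_+$ approaches $\ell/r_+$ and $N(r_+)\to1$.

Finally, since $\tau_+>0$, some matter always lies outside the event horizon, and we can say how far it must reach. Suppose that $T$ vanishes for $r\ge R$, and let $r_0\le R$ be the first zero of $\tau$ beyond $r_+$. Outside the horizon the DEC gives $P\le\tau+2nf$, that is, $w\ge-4nf$. Equation (\ref{SPi}), which holds at all radii, yields
\begin{equation}
\dot\Pi\ge nr^2(5u-4-\tau).
\end{equation}
If $u(r_0)>4/5$, the positive function $\Pi$ would be nondecreasing just before $r_0$ and could not vanish at $r_0$. Hence $r_0\ge5m(r_0)/2>5r_+/4$. The radius $5M/2$ is known as the DEC threshold for a light thin shell around a Schwarzschild black hole \cite{FHK,BLP}. Our argument follows the no-short-hair theorem of \cite{NQS}, where a trace condition leads to $3r_+/2$.

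To summarize, the following holds for every smooth, static, spherically symmetric, asymptotically flat black hole with a regular centre that obeys the DEC and (\ref{limit}).
\begin{itemize}
\item The horizon radius is at least $\ell$, and with $\tau_*$ given by (\ref{taustar}),
\begin{equation}
T_H\le T_*(r_+)\equiv\frac{1-\tau_*(r_+)}{4\pi r_+}.
\label{bound}
\end{equation}
Every point of the curve $T_*(r_+)$ is a limit of points $(r_+,T_H)$ of such black holes with a flat cavity and a Schwarzschild exterior.
\item By (\ref{first}), $T_H\le(r_+-\ell)/(4\pi r_+^2)\le1/(16\pi\ell)$. This constant is optimal, since it equals $T_*(2\ell)$.
\item For $r_+\gg\ell$ we have $1-4\pi r_+T_H\ge\tau_*\simeq3\,(\ell/16r_+)^{2/3}$. The exponent $2/3$ in the temperature estimate (\ref{heavy}) is therefore optimal.
\item If the matter is confined to $r\le R$, then $R>5r_+/4$. The heavy shells show that the constant $5/4$ is optimal.
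\end{itemize}

\section{Conclusions}
\label{concl}

The thick layers of \cite{NOS} were proposed as regular end points of collapse with an empty centre. We have shown that such end points exist without any violation of the dominant energy condition, either in the final state or during its formation. The cavity can be exactly flat and the exterior exactly Schwarzschild. The inner horizon can have zero surface gravity, and the curvature can be bounded uniformly in the mass. The violations of the null condition established in \cite{Maeda,Tello,PL} for Minkowski cores of positive density are thus a consequence of the equation of state $p_r=-\rho$, and they do not extend to general static metrics.

The energy condition does constrain what is seen from outside. It forces the matter to extend beyond $5r_+/4$. Together with a limiting density it gives the optimal temperature bound (\ref{bound}), with a relative correction of order $(\ell/r_+)^{2/3}$ where Gaussian models have an exponentially small one.

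Two questions remain open. The first is to find a matter Lagrangian whose evolution produces these stresses and the conversion of radiation into shell matter. The second is stability. The triple inner horizon removes the exponential blueshift \cite{CR}, but it requires a tuned profile, and we have not proved stability under classical or quantum perturbations.

\end{document}
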